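\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}
\allsectionsfont{\sffamily\mdseries\upshape}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\let\phi\varphi
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Sym{Sym}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbf T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}

\title{\textsc{A short proof of the periodicity of Hecke traces\\ modulo prime powers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

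\begin{document}
\maketitle

\begin{abstract}
\noindent
We deduce the periodicity theorems of Bergstr\"om and de Vries, for elliptic and for
Drinfeld cusp forms, from one lemma on second-order recurrences. Two subcases of the
elliptic statement at the prime $2$ turn out to be false, and we correct them.
\end{abstract}

\tableofcontents

\section{Introduction}

The trace of a Hecke operator on a space of cusp forms, reduced modulo a prime power, is
an eventually periodic function of the weight. Bergstr\"om and de Vries \cite{BdV} gave
explicit periods at arbitrary level, over $\mathbb Q$ and over function fields. Their
proof, the only one we know of in this generality, expands the trace formula into
binomial sums. These are studied with a prime-power version of Lucas's theorem and with
generating series, in several separate cases.

In this paper we avoid that expansion. An elliptic curve over $\F_q$ with Frobenius trace
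$a$ enters the trace formula in weight $k+2$ through the coefficient of $x$ in
\[
x^{k+1}\in\Z[x]/(x^2-ax+q).
\]
For a prime $\ell\nmid q$ it is therefore enough to bound the order of $x$ modulo
$\ell^s$, and this comes down to looking at two elements of $\F_{\ell^2}$. For
$\ell\mid q$, only the unit root of $x^2-ax+q$ matters. The same lemma serves for
Drinfeld modules. No result of \cite{BdV} is used.

\subsection{The main theorems}

We begin with elliptic modular forms. The notation is explained in
Section~\ref{sec:curves}. In particular, $\nu_\ell(H,q)$ accounts for automorphisms, and
$t=s$ below whenever $H$ is representable or $\ell\geq5$.

\begin{theorem}\label{thm:ell}
Let $H\subseteq\mathrm{GL}_2(\Z/N\Z)$ be a subgroup, $q$ a power of a prime $p\nmid N$,
$\ell$ a prime and $s\geq1$. Put
\[
t=\begin{cases}
s+\nu_2(H,q)-1&\text{if }\ell=2\text{ and }-\Id\in H;\\
s+\nu_\ell(H,q)&\text{otherwise,}
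\end{cases}
\qquad
k_0=\begin{cases}
0&\text{if }\ell\neq p;\\
s&\text{if }\ell=p\neq q;\\
2s-1&\text{if }\ell=p=q,
\end{cases}
\]
and
\[
n=\begin{cases}
\ell^{t-1}(\ell^2-1)&\text{if }\ell\geq3\text{ and }\left(\frac q\ell\right)=-1;\\
\ell^{t}(\ell^2-1)/2&\text{if }\ell\geq3\text{ and }\left(\frac q\ell\right)=1;\\
\ell^{t}(\ell^2-1)&\text{if }\ell=2\neq p;\\
\ell^{s-1}(\ell-1)&\text{if }\ell=p,
\end{cases}
\]
except that $n=2$ if $\ell^s=p=2$ and $-\Id\in H$. Then for all $k\geq k_0$,
\[
\Tr(F_q\,|\,S[H,k+2])+\epsilon_k\equiv_{\ell^s}\Tr(F_q\,|\,S[H,k+2+n]).
\]
\end{theorem}

\begin{remark}\label{rmk:compare}
Every period asserted in \cite[Theorem~1.1]{BdV} is a multiple of the one above, and so
follows from Theorem~\ref{thm:ell}, with two exceptions:
\begin{itemize}
\item[(A)] the period $3\cdot2^{t-1}$, when $\ell=2$, $t\geq2$ and $q$ is an odd square
modulo $2^t$;
\item[(B)] the period $1$, when $\ell^s=p=2$, $-\Id\in H$ and $\nu_2(H,q)=1$.
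\end{itemize}
\emph{Both of these assertions are false}, and Theorem~\ref{thm:ell} doubles the period
in each. In Section~\ref{sec:examples} we compute the exact defect in (A) and (B) and
give counterexamples.

Theorem~\ref{thm:ell} also sharpens the original statement. For $\ell\neq p$ it removes
the hypothesis $k\geq s-1$, and for $\ell=p$ it removes $\nu_\ell(H,q)$ from the period.
\end{remark}

\begin{remark}
The closest earlier argument is due to Conrey, Farmer and Wallace \cite{CFW}, who observed
that each term of the Eichler--Selberg formula is periodic in the weight modulo a prime
$\ell\geq5$; see also \cite{GLL}. We apply this termwise idea to the points of the
coarse modular curve. The method for bounding the period of a recurrence in
Lemma~\ref{lem:key}(i) is classical, see for instance \cite{Wall,Renault}, and so is the
count of twists in Proposition~\ref{prop:local}, see \cite[Section~10.7]{KS}. For the
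results of Serre modulo primes, and of Koike, Adolphson and Gouv\^ea--Mazur when
$\ell=p$, we refer to \cite[Remarks~1.2 and~1.3]{BdV}.
\end{remark}

The next theorem is \cite[Theorem~1.4]{BdV}, again without the hypothesis $k\geq s-1$
when $\fl\neq\fp$. Its notation is explained in Section~\ref{sec:drinfeld}.

\begin{theorem}\label{thm:drin}
Let $\mathcal K\subseteq\mathrm{GL}_2(\hat A)$ be compact open of minimal conductor
$\mathfrak n$, let $\fp\nmid\mathfrak n$ and $\fl$ be maximal ideals of $A$, and let
$n,s\geq1$. Suppose that $\fp^n=(\wp_n)$ with $\wp_n$ monic. Put
$\tilde s=\lceil\log_p s\rceil$ and
\[
m=\begin{cases}
p^{\tilde s}(|\fl|^2-1)&\text{if }\fl\neq\fp,\ p>2,\ \deg\fl\text{ is even and }
\left(\frac{\wp_n}{\fl}\right)=-1;\\
p^{\tilde s+1}(|\fl|^2-1)/2&\text{if }\fl\neq\fp,\ p>2,\ \deg\fl\text{ is even and }
\left(\frac{\wp_n}{\fl}\right)=1;\\
p^{\tilde s+1}(|\fl|^2-1)&\text{in the other cases with }\fl\neq\fp;\\
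p^{\tilde s}(|\fl|-1)&\text{if }\fl=\fp.
\end{cases}
\]
Let $k_0=0$ if $\fl\neq\fp$. If $\fl=\fp$, let $k_0=2s-1$ for $n=1$ and $k_0=s$ for
$n\geq2$. Then for all $k\geq k_0$ and $l\in\Z$,
\[
\Tr(\T_\fp^n\,|\,\mathrm S_{k+2,l}(\mathcal K))\equiv_{\fl^s}
\Tr(\T_\fp^n\,|\,\mathrm S_{k+2+m,l}(\mathcal K)).
\]
\end{theorem}

\section{Trace formulae}

This section recalls the standard trace formulae, which are also the starting point of
\cite{BdV}. If $X^2-aX+b=(X-\alpha)(X-\beta)$, write
\[
u_k=u_k(a,b)=\sum_{i=0}^k\alpha^i\beta^{k-i}.
\]
Equivalently, $u_{-1}=0$, $u_0=1$ and $u_{k+1}=au_k-bu_{k-1}$. Note that
$u_k(-a,b)=(-1)^ku_k(a,b)$.

\subsection{Modular curves}\label{sec:curves}

Let $\mathcal Y_H$ be the stack over $\F_q$ of elliptic curves with level $H$-structure,
and let $\iota\colon\mathcal Y_H\to X_H$ be the map to its compactified coarse moduli
space \cite{DR}. For $y=(E,\phi)\in\mathcal Y_H(\F_q)$, put $a(y)=q+1-\#E(\F_q)$ and let
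$\Aut(y)$ be the group of $\F_q$-automorphisms of $y$. The largest $\ell$-adic valuation
of the numbers $\#\Aut(y)$ is denoted $\nu_\ell(H,q)$. It is zero if $\ell\geq5$ or if $H$
is representable, meaning that the pairs $(E,\phi)$ have no non-trivial automorphisms.
The automorphism $-1$ preserves $\phi$ exactly when $-\Id\in H$, and then
$\nu_2(H,q)\geq1$. Thus $t\geq s$ in Theorem~\ref{thm:ell}. (If $\mathcal Y_H(\F_q)$ is
empty, take $t=s$.)

Let $\psi$ be the universal elliptic curve, fix a prime $\ell'\neq p$, and put
$\mathbb V_k=\Sym^kR^1\psi_*\mathbb Q_{\ell'}$. The representation attached by Deligne
\cite{Deligne} to the cusp forms of weight $k+2$ and level $H$ is realized at $p$ as
\[
S[H,k+2]=H^1(X_H\otimes\overline\F_q,\iota_*\mathbb V_k).
\]
We write $F_q$ for the geometric Frobenius; the trace of $F_p$ is that of the Hecke
operator $T(p)$. The cohomology in degrees $0$ and $2$ vanishes unless $k=0$.
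Accordingly, put $\epsilon_k=0$ for $k>0$ and
$\epsilon_0=-(q+1)\Tr(F_q\,|\,H^0(X_H\otimes\overline\F_q,\mathbb Q_{\ell'}))$. The
Grothendieck--Lefschetz formula then reads
\begin{equation}\label{eq:trace}
\Tr(F_q\,|\,S[H,k+2])+\epsilon_k=-\sum_{z\in X_H(\F_q)}\tau_k(z),
\end{equation}
where $\tau_k(z)$ is the trace of Frobenius on the stalk of $\iota_*\mathbb V_k$ at $z$.

\begin{proposition}\label{prop:local}
Let $z\in X_H(\F_q)$.
\begin{itemize}
\item[(a)] If $z$ is a cusp, then $\tau_k(z)=1$ for even $k$ and
$\tau_k(z)=\tau_1(z)\in\{0,\pm1\}$ for odd $k$. The value $0$ does not occur if $N$ is
odd and $-\Id\notin H$.
\item[(b)] Otherwise $z$ is the image of some $(E,\phi)\in\mathcal Y_H(\F_q)$. Let $G$ be
the automorphism group of $(E,\phi)$ over $\overline\F_q$, let $F$ be the Frobenius of
$V=H^1(E\otimes\overline\F_q,\mathbb Q_{\ell'})$, and let $w(a)$ be the proportion of
$g\in G$ with $\Tr(gF\,|\,V)=a$. Then
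\[
\tau_k(z)=\Tr\bigl(F\,|\,(\Sym^kV)^G\bigr)=\sum_{a\in\Z}w(a)\,u_k(a,q),
\qquad
w(a)=\sum_{y\mapsto z,\ a(y)=a}\frac1{\#\Aut(y)},
\]
where $y$ runs over $\F_q$-isomorphism classes.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By Tate uniformization \cite[Chapter~VII]{DR}, the local monodromy group $I$ of
$\mathcal Y_H\otimes\overline\F_q$ at $z$ acts on $\mathbb V_1$ by matrices
$\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$, not all diagonal, and
Frobenius acts by $\pm1$ on the $I$-stable line $L$. So the stalk is $(L^{\otimes k})^I$,
which gives the first claim. On the $N$-torsion, $I$ acts through a conjugate of $H$, by
matrices of the same shape and sign. If a minus sign occurs and $N$ is odd, then the
$N$-th power of that matrix is $-\Id$, so $-\Id\in H$.

(b) Let $\bar y$ represent $z$ over $\overline\F_q$. The isomorphisms between $\bar y$
and its Frobenius conjugate form a torsor under the finite group $G$. As
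$\mathrm{Gal}(\overline\F_q/\F_q)=\hat\Z$, each is a descent datum and defines a model
$y$ over $\F_q$. If one of them has Frobenius $F$ on $V$, their Frobenius operators are
the $gF$ with $g\in G$. The group $G$ also acts on the descent data by transport of
structure. The orbits are the $\F_q$-isomorphism classes and the stabilizers are the
groups $\Aut(y)$, which gives the formula for $w(a)$. Finally, the stalk is
$(\Sym^kV)^G$, the image of the projector $\frac1{\#G}\sum_gg$, so
$\tau_k(z)=\frac1{\#G}\sum_g\Tr(gF\,|\,\Sym^kV)$.
\end{proof}

\subsection{Drinfeld modular curves}\label{sec:drinfeld}

Let $A$ be the ring of functions regular outside a point $\infty$ of degree $1$ on a
smooth projective geometrically connected curve over $\F_q$, of characteristic $p$.
Monic elements are defined by a choice of uniformizer at $\infty$, and
$|\fl|=\#(A/\fl)=q^{\deg\fl}$. We write $\mathrm S_{k+2,l}(\mathcal K)$ for the Drinfeld
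cusp forms of weight $k+2$, type $l$ and level $\mathcal K$. As in \cite{BdV},
$\T_\fp^n$ is $\wp_n^{k-l+1}$ times the $n$-th power of B\"ockle's Hecke operator.

A Drinfeld module $\phi$ of rank $2$ over the degree $n$ extension of $A/\fp$ has
Frobenius polynomial $X^2-a_\phi X+b_\phi\wp_n$, with $a_\phi\in A$ and
$b_\phi\in\F_q^\times$ \cite{Gekeler}. In this normalization the trace formula
\cite[Remark~4.12]{dV} is
\begin{equation}\label{eq:trace-drin}
\Tr(\T_\fp^n\,|\,\mathrm S_{k+2,l}(\mathcal K))
=-\sum_{(\phi,\lambda)}\frac{b_\phi^{\,l-k-1}}{\#\Aut(\phi,\lambda)}\,
u_k(a_\phi,b_\phi\wp_n)\qquad(k\geq0).
\end{equation}
The sum is over the isomorphism classes of such $\phi$ with a level
$\mathcal K$-structure $\lambda$. Each $\Aut(\phi,\lambda)$ is a subgroup of
$\overline\F_q^\times$, so its order is a unit in $A$.

\section{Proof of the main theorem for elliptic modular forms}

\begin{notation}
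Let $R$ be $\Z$ or $A$. Fix $s\geq1$ and a maximal ideal $\fl$ of $R$, with valuation $v$.
\begin{itemize}
\item The field $R/\fl$ has cardinality $Q$ and characteristic $\ell$ (so $\ell=p$ if
$R=A$).
\item For elements of the fraction field, $c\equiv_{\fl^s}c'$ means $v(c-c')\geq s$.
\item Put $e=\ell^{s-1}$ if $R=\Z$, and $e=p^{\lceil\log_ps\rceil}$ if $R=A$.
\end{itemize}
\end{notation}

In any commutative $R$-algebra $B$ we have
\begin{equation}\label{eq:lift}
\xi\in1+\fl B\quad\Longrightarrow\quad\xi^e\in1+\fl^sB.
\end{equation}
For $R=\Z$ this holds because $(1+\ell^jc)^\ell\in1+\ell^{j+1}B$ for $j\geq1$, and for
$R=A$ because $(1+c)^e=1+c^e$ and $e\geq s$.

\begin{lemma}\label{lem:key}
Let $f=X^2-aX+b\in R[X]$ have roots $\alpha,\beta$, and let $u_k=u_k(a,b)$.
\begin{itemize}
\item[(i)] If $b\notin\fl$, then $u_{k+de}\equiv_{\fl^s}u_k$ for all $k\geq0$, where
\[
d=\begin{cases}
Q^2-1&\text{if $Q$ is odd and $b$ is a non-square mod }\fl;\\
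\ell(Q^2-1)/2&\text{if $Q$ is odd and $b$ is a square mod }\fl;\\
\ell(Q^2-1)&\text{in any case.}
\end{cases}
\]
\item[(ii)] If $b\in\fl$ and $a\notin\fl$, then $u_{k+(Q-1)e}\equiv_{\fl^s}u_k$ for all
$k\geq s-1$.
\item[(iii)] Let $a,b\in\fl$. Suppose that $k\geq2s-1$, or that $k\geq s$ and
$b\in\fl^2$. Then any sum of monomials $\alpha^i\beta^{k-i}$, $0\leq i\leq k$, which lies
in the fraction field of $R$ is $\equiv_{\fl^s}0$. In particular $u_k\equiv_{\fl^s}0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The ring $B=R[x]/(f(x))$ has basis $1,x$, and $x^{k+1}=u_kx-bu_{k-1}$ by induction.
So it suffices to show that $x^{de}\in1+\fl^sB$. By \eqref{eq:lift}, this holds if $f$
divides $X^d-1$ modulo $\fl$.

The roots of $f$ modulo $\fl$ lie in $\F_{Q^2}^\times$. If both are $j$-th roots of unity,
then $f$ divides $(X^j-1)^\ell=X^{\ell j}-1$ modulo $\fl$, and it divides $X^j-1$ if the
roots are distinct. We can always take $j=Q^2-1$. Now let $Q$ be odd. If $b$ is a
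non-square, the roots are distinct, since otherwise $b\equiv_\fl(a/2)^2$. If $b$ is a
square, then the norm $\gamma^{Q+1}$ of a root $\gamma$ is a square in $\F_Q$: it is
$\gamma^2$ if $\gamma\in\F_Q$, and $b$ otherwise. Hence we can take $j=(Q^2-1)/2$.

(ii) By Hensel's lemma the roots lie in the completion of $R$, with $v(\alpha)=0$ and
$v(\beta)\geq1$. For $k\geq s-1$ we get
\[
u_k=\frac{\alpha^{k+1}-\beta^{k+1}}{\alpha-\beta}
\equiv_{\fl^s}\frac{\alpha^{k+1}}{\alpha-\beta},
\]
and $\alpha^{(Q-1)e}\equiv_{\fl^s}1$ by \eqref{eq:lift}.

(iii) Extend $v$ to a splitting field of $f$. A root satisfies $\gamma^2=a\gamma-b$, so
$v(\gamma)\geq\min(1,v(b)/2)$. Hence the sum has valuation at least $s-1/2$, and $v$ is
integer-valued on the non-zero elements of the fraction field.
\end{proof}

By \eqref{eq:trace}, Theorem~\ref{thm:ell} follows once we show that
\begin{equation}\label{eq:goal}
\tau_{k+n}(z)\equiv_{\ell^s}\tau_k(z)\qquad
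\text{for all }z\in X_H(\F_q)\text{ and }k\geq k_0.
\end{equation}
We use Proposition~\ref{prop:local} and its notation, and we apply Lemma~\ref{lem:key}
with $R=\Z$, $\fl=(\ell)$ and $b=q$.

\subsection{The case of \texorpdfstring{$\ell\nmid q$}{l not dividing q}}\label{sec:coprime}

\begin{proof}[Proof of Theorem~\ref{thm:ell} when $\ell\neq p$]
Since $n$ is even, \eqref{eq:goal} holds at the cusps. At any other point,
\[
\tau_{k+n}(z)-\tau_k(z)=\sum_aw(a)D(a),\qquad D(a)=u_{k+n}(a,q)-u_k(a,q).
\]
We have $v(w(a))\geq-\nu_\ell(H,q)$, and $v(D(a))\geq t$ by Lemma~\ref{lem:key}(i) with
$t$ in place of $s$. This proves \eqref{eq:goal} unless $\ell=2$ and $-\Id\in H$.

In that case $-1\in G$, so both sides of \eqref{eq:goal} vanish for odd $k$. For even
$k$, both $w$ and $D$ are even functions. Since $\sum_aw(a)=1$,
\[
\sum_aw(a)D(a)=D(0)+2\sum_{a>0}w(a)\bigl(D(a)-D(0)\bigr),
\]
and this has valuation at least $t+1-\nu_2(H,q)=s$.
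\end{proof}

\subsection{The case of \texorpdfstring{$\ell\mid q$}{l dividing q}}

\begin{proof}[Proof of Theorem~\ref{thm:ell} when $\ell=p$]
Let $z$ be supersingular, so that $p\mid\Tr(F\,|\,V)$. The rational number $\tau_k(z)$ is
the trace of $F$ on a subspace of $\Sym^kV$, hence a sum of monomials of degree $k$ in
the eigenvalues of $F$. By Lemma~\ref{lem:key}(iii), both sides of \eqref{eq:goal} are
zero modulo $p^s$.

Let $z$ be ordinary. Then $\#G$ divides $4$ or $6$, and $G\subseteq\{\pm1\}$ if $p\leq3$
\cite[Theorem~III.10.1]{Silverman}. If $p\nmid\#G$, the $w(a)$ are $p$-integral and
Lemma~\ref{lem:key}(ii) gives \eqref{eq:goal}. Otherwise $p=2$ and $G=\{\pm1\}$, so
$-\Id\in H$ and $n$ is even. Then $\tau_k(z)$ is $0$ for odd $k$ and
$u_k(\Tr(F\,|\,V),q)$ for even $k$, and Lemma~\ref{lem:key}(ii) applies again.

Let $z$ be a cusp. If $n$ is even, the two sides of \eqref{eq:goal} are equal. If $n$ is
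odd, then $\ell^s=2$, $N$ is odd and $-\Id\notin H$, so both sides are $\pm1\equiv_21$.
\end{proof}

\section{Proof of the main theorem for Drinfeld modular forms}

\begin{proof}[Proof of Theorem~\ref{thm:drin}]
As $q-1$ divides $m$, the coefficient of $u_k$ in \eqref{eq:trace-drin} is an element of
$\F_q^\times$ which is unchanged by $k\mapsto k+m$. Apply Lemma~\ref{lem:key} to each
term, with $R=A$, $a=a_\phi$ and $b=b_\phi\wp_n$. If $\fl\neq\fp$, part (i) gives the
period $m$. Here we use that for $p$ odd and $\deg\fl$ even, $b_\phi$ is a square in
$\F_{q^2}\subseteq A/\fl$, so that $b$ is a square mod $\fl$ if and only if $\wp_n$ is.
If $\fl=\fp$, then $v(b)=n$, and parts (ii) and (iii) give the result.
\end{proof}

\section{Examples}\label{sec:examples}

The proofs of the main theorems are now complete. It remains to justify what was said
about (A) and (B) in Remark~\ref{rmk:compare}.

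\subsection{The period \texorpdfstring{$3\cdot2^{t-1}$}{in (A)}}

\begin{proposition}\label{prop:defect}
Let $\ell=2$, $q\equiv_41$, $t\geq2$ and $n'=3\cdot2^{t-1}$. Let $k\geq0$, with $k$ even
if $-\Id\in H$. Put $\delta(a)=1$ if $a\equiv_42$, or if $t=2$ and both $a$ and $k$ are
even. Put $\delta(a)=0$ otherwise. Then
\[
\Tr(F_q\,|\,S[H,k+2])+\epsilon_k-\Tr(F_q\,|\,S[H,k+2+n'])
\equiv_{2^s}2^{t-1}\sum_y\frac{\delta(a(y))}{\#\Aut(y)},
\]
where $y$ runs over the isomorphism classes in $\mathcal Y_H(\F_q)$.
\end{proposition}

\begin{proof}
It suffices to show that $2^t$ divides
$D(a)=u_{k+n'}(a,q)-u_k(a,q)-2^{t-1}\delta(a)$, since the argument of
Section~\ref{sec:coprime} then applies to this $D$. We work in $\Z[x]/(x^2-ax+q)$. If $a$
is odd, then $x^3\equiv_21$, so $x^{n'}\equiv_{2^t}1$ by \eqref{eq:lift}. If $a=2c$, then
$x^2\equiv_41+2(1+cx)$, and hence $x^4\equiv_81+4c(1+x)$. Squaring repeatedly and then
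cubing gives
\[
x^{n'}-1\equiv_{2^t}
\begin{cases}2(1+cx)&\text{if }t=2;\\ 2^{t-1}c(1+x)&\text{if }t\geq3.\end{cases}
\]
Now multiply by $x^{k+1}$ and take the coefficient of $x$, using $x^2\equiv_21$.
\end{proof}

\begin{example}
Take the representable level $\Gamma_1(4)$, so that $t=s$, and let $q\equiv_41$. The
elliptic curves with a point of order $4$ are classified by the Tate normal form
$Y^2+XY+cY=X^3+cX^2$ with $c\neq0,1/16$. So there are $q-2$ classes $y$, an odd number,
and each has $a(y)\equiv_4q+1\equiv_42$. By Proposition~\ref{prop:defect}, the congruence
asserted in (A) fails for every $s\geq2$ and every $k\geq0$.

For instance, let $q=5$ and $s=2$. There are three cusps and three classes $y$, each with
$a(y)=\pm2$. From $u_2(2,5)=-1$ and $u_8(2,5)=-359$ we get
\[
\Tr(T(5)\,|\,S_4(\Gamma_1(4)))=0,\qquad
\Tr(T(5)\,|\,S_{10}(\Gamma_1(4)))=1074\equiv_42,
\]
whereas (A) predicts the period $6$ modulo $4$.
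\end{example}

\subsection{The period \texorpdfstring{$1$}{in (B)}}

Let $p=2$ and $-\Id\in H$. For odd $k$ the trace is zero. For even $k\geq2$, the integer
$\tau_k(z)$ is even at supersingular points. It is odd at cusps, and also at ordinary
points since $u_k(a,q)\equiv_2a^k$. So the period $1$ modulo $2$ holds exactly when
$X_H(\F_q)$ has an even number of points which are not supersingular.

\begin{example}
Take the level $\Gamma_0(7)$ and $q=2$. A supersingular curve over $\F_2$ has
$a\in\{0,\pm2\}$. Then $a^2-8$ is a non-square modulo $7$, so the curve has no rational
subgroup of order $7$. Hence none of the three $\F_2$-points of $X_0(7)\cong\mathbb P^1$
is supersingular, and in particular $\nu_2(H,2)=1$. The trace of $T(2)$ is therefore zero
in weight $3$ and odd in weight $4$, which contradicts (B).
\end{example}

\end{document}
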